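\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ik}{\mathrm{Ik}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\half}[1]{\frac{#1}{2}}

\newtheorem{thm}{Theorem}[section]
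\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Miyawaki liftings for arbitrary Hilbert cusp forms]
{Miyawaki liftings for arbitrary Hilbert cusp forms: Howe duality and non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe's theory of Miyawaki liftings starts from a Hilbert cusp form which is a principal series at every finite place.
We remove this assumption, so that Steinberg and supercuspidal components are allowed.
Locally, we prove Howe duality for all irreducible representations.
Globally, we show that every nonzero Miyawaki lift is irreducible, with no condition on the ranks or on the $A$-parameter.
For tempered $A$-parameters and lifts to equal or higher rank, we prove a local-global criterion for non-vanishing.
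\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 2006, Ikeda \cite{I} proposed a construction of the Siegel modular forms predicted by Miyawaki \cite{M}.
It uses the restriction of an Ikeda lift to a product of two Siegel upper half spaces as an integral kernel.
Atobe \cite{At} developed it into a theory of liftings of representations over totally real fields.
His kernel is attached to a Hilbert cusp form which is a principal series at every finite place, and his irreducibility theorem concerns tempered $A$-parameters.

In this paper we remove both restrictions. The first is the more serious one.
It makes each local kernel a degenerate principal series, which can be studied through orbits on a Lagrangian Grassmannian.
No such model is available at a supercuspidal place.
\medskip

Let $F$ be a totally real field with adele ring $\A$, and fix an additive character $\psi$ as in \cite{At}.
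Let $\tau$ be a cuspidal automorphic representation of $\mathrm{PGL}_2(\A)$ whose real components are discrete series of weights $2k_v>0$.
We assume nothing at the finite places and nothing about the root number.
Fix $n,r\geq1$, and put $N=n+r$ and $l=(k_v+N/2)_v$.
Let $G_m$ be the metaplectic double cover of the symplectic group of rank $m$, let $[G_m]=\Sp_m(F)\backslash\Sp_m(\A)$, and let $\Sc(G_m)$ be the space of holomorphic cusp forms of weight $l$ on $G_m$.

\begin{defi}
An Ikeda lift of $\tau$ of degree $N$ is an irreducible $G_N(\A_\fin)$-submodule $\Ik\subset\Sc(G_N)$ such that $\Ik_v\cong(\mu_v\circ\det_N)\rtimes1$ for almost all $v$, where $\tau_v=\mu_v\times\mu_v^{-1}$.
\end{defi}

Our $\tau$ is the twist denoted by $\tau\chi_{-1}^{[N/2]}$ in \cite{At}.
The definition covers all the lifts of Ikeda--Yamana \cite{IY}, including those with Steinberg components.
It also covers the holomorphic Saito--Kurokawa lifts, and the holomorphic cusp forms of weight $l$ with $A$-parameter $\tau[N]\boxplus1$ supplied by Arthur's multiplicity formula \cite{Ar}, for which $\tau$ may have supercuspidal components.

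Fix any Ikeda lift. The Miyawaki lift $\MM^{(n)}(\pi)\subset\Sc(G_n)$ of a subrepresentation $\pi\subset\Sc(G_r)$ is spanned by the functions
\[
g\mapsto\int_{[G_r]}\Theta(g,h)\overline{\varphi(h)}\,dh,\qquad \Theta\in\Ik,\quad\varphi\in\pi.
\]
The local lift $\MM^{(n)}(\pi_v)$ is defined by writing the maximal $\pi_v$-isotypic quotient of $\Ik_v$ as $\MM^{(n)}(\pi_v)\boxtimes\pi_v$.
Our main theorem is the following.

\begin{thm}\label{main}
Let $\pi\subset\Sc(G_r)$ be irreducible with $\MM^{(n)}(\pi)\neq0$.
\begin{enumerate}
\item $\MM^{(n)}(\pi)$ is irreducible. Its component at a finite place $v$ is the unique irreducible quotient of $\MM^{(n)}(\pi_v)$.
\item If $n\geq r$ and $\pi$ has $A$-parameter $\Psi$, then $\MM^{(n)}(\pi)$ has $A$-parameter $\Psi\boxplus\tau[n-r]$.
\item $\MM^{(r)}(\MM^{(n)}(\pi))$ is irreducible and isomorphic to $\pi$. Hence it equals $\pi$ whenever $\pi$ has multiplicity one in $\Sc(G_r)$, in particular whenever $\Psi$ is tempered.
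\end{enumerate}
\end{thm}

In \cite[Theorem 1.4]{At}, all finite $\tau_v$ are principal series and $n\geq r$. There (1) and (3) need $\Psi$ tempered, and (3) needs in addition $n\leq r+1$ or $n>2r$.
Next we decide when the lift is nonzero.

\begin{thm}\label{nonvan}
Let $n\geq r$, and let $\pi\subset\Sc(G_r)$ be irreducible with a tempered $A$-parameter.
Then $\MM^{(n)}(\pi)\neq0$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\MM^{(n)}(\pi_v)\neq0$ for every finite place $v$;
\item[(b)] $n>r$, or $L(1/2,\pi\times\tau)\neq0$.
\end{enumerate}
\end{thm}

Condition (a) holds wherever $\Ik_v\cong(\mu_v\circ\det_N)\rtimes1$, by \cite[Theorem 3.1 (1)]{At}.
So the theorem contains the tempered case of \cite[Conjecture 1.6]{At}, which Atobe deduced for $n\leq r+1$ from the Gan--Gross--Prasad conjecture and a further hypothesis.
At the other places (a) can fail (Remark \ref{obstruction}), but it is automatic for $n\geq3r+3$ (Corollary \ref{explicit}).
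In level one, earlier work on non-vanishing includes Ichino's formula for $n=r=1$ \cite{Ic}, a conditional result of Kim--Yamauchi \cite{KY}, and the examples of Ibukiyama--Katsurada--Kojima \cite{IKK}.
\medskip

Both theorems rest on the following local result.

\begin{thm}[Theorem \ref{howe}]
Let $v$ be any finite place, and let $\pi_v$ be any irreducible representation of $G_r(F_v)$.
Then $\MM^{(n)}(\pi_v)$ has finite length.
If it is nonzero, its maximal semisimple quotient is irreducible and determines $\pi_v$.
\end{thm}

For degenerate principal series, Atobe treated almost tempered unitary $\pi_v$ with $n\geq r$, and Droschl \cite{D} proved a multiplicity one theorem for $n=r$. See Ito \cite{Ito} for a related problem on general linear groups.
We do not determine the local first occurrence in general, and we do not extend Theorem \ref{nonvan} to non-tempered parameters.
\medskip

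The method is to place $\Ik$ at the bottom of a tower of residual representations.
Each member is small at almost all places, hence at all places, and smallness replaces the missing model.
Very high in the tower, the local lifting is an exact functor which preserves irreducibility.
Howe duality then descends by a theorem on socles of induced representations. No doubling integral is used.

Several ideas are borrowed.
Towers of liftings with residual kernels are due to Ginzburg \cite{G} and Ginzburg--Soudry \cite{GS}, following Rallis \cite{Ra}.
The transfer of smallness between places goes back to Howe \cite{H}; see also \cite{KS}.
From the theta correspondence we adapt Kudla's filtration \cite{K}, Li's analysis of the stable range \cite{Li}, and the homological viewpoint of Adams--Prasad--Savin \cite{APS}; see \cite{GT} for Howe duality in that setting.
Detecting a global first occurrence by Eisenstein series and $L$-functions is in the spirit of M{\oe}glin \cite{Mo} and Roberts \cite{Ro}.
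\medskip

We construct the tower in \S\ref{s.ikeda}. The local and global liftings are studied in \S\ref{s.local} and \S\ref{s.global}. Appendix \ref{app} contains a computation at a real place.

\section{Ikeda liftings and their Fourier--Jacobi modules}\label{s.ikeda}

\subsection{Notation}
Unless they arise as Fourier--Jacobi modules of odd rank, representations of $G_m$ are genuine if $N$ is odd, and factor through $\Sp_m$ if $N$ is even.
In the genuine case, a representation of a Levi factor $\GL_a$ is twisted by the genuine character attached to $\psi$, as in \cite[\S3.2]{At}.
This character is invariant under the Weyl group, and we suppress it. In particular, $\Sigma^\vee$ is the contragredient taken before twisting.
Every $\tau_v$ is tempered \cite{Bl}.

Let $W_m$ be the symplectic space of dimension $2m$.
We identify $\mathfrak{sp}(W_m)$ with $\Sym^2W_m$, and denote unipotent groups by their Lie algebras.
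For an isotropic subspace $L$ of dimension $a$, write $W_m=L\oplus W'\oplus L^*$.
The stabilizer $P_a$ of $L$ has unipotent radical $U_L=L\cdot L+L\cdot W'$.
A symmetric form $B$ on $L$ defines a character $\psi_B$ of $L\cdot L$.
A map $x\in\Hom(L,W')$ defines a character $\psi_x$ of $U_L$, trivial on $L\cdot L$, by $\psi_x(y\cdot w)=\psi(\pair{x(y),w})$.

Over a non-archimedean field, $R_a$ is the normalized Jacquet functor for $P_a$.
For an irreducible representation $\Sigma$ of $\GL_a$, the exponent $e(\Sigma)\in\R$ is defined so that $\Sigma|\det|^{-e(\Sigma)}$ has unitary central character.
We use three standard facts.
\begin{itemize}
\item[(BZ)] A smooth representation of a vector group is the space of compactly supported sections of a sheaf on the dual group. Its stalks are the twisted coinvariants \cite{BZ}.
\item[(MVW)] There is an exact contravariant involution $Z\mapsto Z^*$ on representations of $G_m$ of finite length. It fixes each irreducible class, and $(\Sigma\rtimes Z)^*\cong\Sigma^\vee\rtimes Z^*$ for irreducible $\Sigma$ (see \cite{MVW,GT}).
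\item[(L)] An irreducible $\pi$ is the socle of $\delta_1\times\dots\times\delta_t\rtimes\pi_0$, with $\pi_0$ tempered, $\delta_i$ essentially square-integrable and $e(\delta_1)\leq\dots\leq e(\delta_t)<0$.
Let $\epsilon_1\leq\epsilon_2\leq\cdots$ list each $e(\delta_i)$ as often as the degree of $\delta_i$, followed by zeros, and put $e(\pi)=-\epsilon_1$.
Every irreducible subquotient $\Sigma\boxtimes\pi'$ of $R_b(\pi)$ satisfies $b\,e(\Sigma)\geq\epsilon_1+\dots+\epsilon_b$.
Suppose that $\epsilon_b<\epsilon_{b+1}$, and let $\Sigma$ and $\pi'$ be the Langlands subrepresentations formed from the factors before and after position $b$.
Then $\pi\subset\Sigma\rtimes\pi'$, and the part of $R_b(\Sigma\rtimes\pi')$ of exponent $e(\Sigma)$ is exactly $\Sigma\boxtimes\pi'$.
\end{itemize}
The assertions on Jacquet modules in (L) follow from the geometric lemma and Casselman's criterion.

\subsection{Non-archimedean case}
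Let $\Omega$ be a smooth representation of $G_m$. For a nondegenerate form $B$ on $L$, the Stone--von Neumann theorem gives
\[
\Omega_{L\cdot L,\psi_B}=\FJ_B(\Omega)\otimes\omega_B.
\]
Here $\omega_B$ is the Weil representation, on whose Schr\"odinger model $\SO(B)$ acts linearly.
If $\Lambda\subset W'$ is Lagrangian, evaluation at $0$ gives an isomorphism of $\SO(B)$-modules
\begin{equation}\label{abelian}
\FJ_B(\Omega)\cong\Omega_{C,\psi_B},\qquad C=L\cdot L+L\cdot\Lambda,
\end{equation}
where $\psi_B$ is extended trivially to $L\cdot\Lambda$.
We write $\FJ$ for $\FJ_B$ when $B$ is a hyperbolic plane. For $B$ split of dimension $2a$, we have $\FJ_B=\FJ^a$.

We call $\Omega$ \emph{small} if $\SO(B)$ acts trivially on $\FJ_B(\Omega)$ for all $L$ and $B$.
By \eqref{abelian}, each Jacquet module $R_b(\Omega)$ of a small representation is small as a representation of $G_{m-b}$.

The representation $I=(\mu\circ\det_m)\rtimes1$ is small, and all $\FJ_B(I)$ are nonzero.
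Indeed, only the Lagrangians meeting $L$ trivially support $\psi_B$.
Hence $I_{L\cdot L,\psi_B}$ is induced from the stabilizer of $\Lambda$, acting on the Schr\"odinger model twisted by a character which is trivial on $\SO(B)$.

\begin{lem}\label{small}
Let $\Omega$ be small. For $x\in\Hom(L,W')$, put $X=x(L)$ and $\Omega_x=\Omega_{U_L,\psi_x}$.
\begin{enumerate}
\item If $x$ is injective and $X$ is isotropic, then $\Omega_x\cong\FJ^a(\Omega)$ as a representation of $G_{m-2a}$. An element $h\in\GL(L)$, embedded diagonally in $\GL(L)\times\GL(X)$, acts by $|\det h|^{m-a+1}$.
\item If $X$ is not isotropic and $m\neq3$, then $\Omega_x=0$.
\item The unipotent radical $V$ of the stabilizer of $\ker x$ in $\GL(L)$ acts trivially on $\Omega_x$. If $X$ is isotropic, so does $U_X\subset\Sp(W')$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with an exchange of roots, as in \cite{GRS}.
Let $x$ be as in (1), and write $W'=X\oplus W''\oplus X^*$.
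Put $C'=L\cdot(L+X^*+W'')$ and $A=X^*\cdot X^*$, and let $A'$ be the symmetric part of $L\cdot X\cong L\otimes L$.
The groups $A$ and $A'$ normalize $(C',\psi_x)$, and the commutator followed by $\psi_x$ puts them in perfect duality.
By the Stone--von Neumann theorem, the coinvariants of $\Omega_{C',\psi_x}$ under $A'$ are isomorphic to those under $A$, twisted by the modulus $|\det h|^{a+1}$ of $A'$.
The latter coinvariants are $\FJ_B(\Omega)\otimes(\omega_B)_{L\cdot W''}$, where $B$ is the split form on $L\oplus X^*$ defined by $x$.
The second factor is a line on which $\GL(L)\subset\SO(B)$ acts by $|\det h|^{m-2a}$.
Thus, for $U^-=C'A'$ and any smooth $\Omega$,
\begin{equation}\label{exchange}
\Omega_{U^-,\psi_x}\cong\FJ^a(\Omega)\otimes|\det h|^{m-a+1}.
\end{equation}

For small $\Omega$, the center of $\GL(L)$ acts on \eqref{exchange} by scalars.
It contracts $U_L/U^-=\wedge^2L$, so this group acts trivially. This proves (1).
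It also contracts $U_X$, which therefore acts trivially on $\Omega_x$.
The other extensions of $\psi_x$ from $U^-$ to $U_L$ are the $\psi_{x+t}$, with $t\colon L\to X^*\cong L^*$ skew and nonzero, and they have zero coinvariants.
The pullback of the symplectic form by $x+t$ is $2t$.
By Witt's theorem, (2) follows for injective maps when $m\geq2a$.

In the general case of (2), we have $m\geq4$. Write $L=L_1\oplus L_2$, where $L_1$ is a plane on which $x^*\pair{\,,}$ is nonzero.
Then $\Omega_x$ is a quotient of the coinvariants for $(U_L\cap U_{L_1},\psi_x)$.
Their stalks are $\Omega_{U_{L_1},\psi_{x+y}}$ with $y\in\Hom(L_1,L_2)$, and these vanish by the case just treated.

For (3), let $\ell\subset\ker x$ be a line.
As a module over $U_\ell\cap\GL(L)$, the space $\Omega_x$ defines a sheaf on $L/\ell$.
The stalk at $z\neq0$ is a quotient of $\Omega_{U_\ell,\psi_z}$, so $z\cdot W'$ acts trivially on it.
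This group also acts by $\psi_x$, so the stalk is zero unless $x(z)=0$.
Varying $\ell$, we see that $V$ acts trivially.
Hence $\Omega_x$ is obtained from the small representation $\Omega_{U_{\ker x}}$ by means of the injective map $L/\ker x\to W'$. The assertion on $U_X$ follows.
\end{proof}

\subsection{Archimedean case}
Here $F=\R$, $\tau$ has weight $2k$, and $l=k+N/2$.
Let $K_m\subset G_m$ be the double cover of $\mathrm{U}(m)$, and write $\g_m=\p_m^-\oplus\mathfrak{k}_m\oplus\p_m^+$ for the complexified Lie algebra.
For $m\leq N$, let $\DD^{(m)}$ be the irreducible lowest weight module with lowest $K_m$-type $\det^l$.
We call a $K$-type \emph{narrow} if all entries of its highest weight lie in $[l-2k,l]$.
This property is inherited under restriction to a smaller $K_m$.

\begin{lem}\label{narrow}
The representation $\tau|\cdot|^{s_1}\times\dots\times\tau|\cdot|^{s_j}\rtimes\DD^{(m)}$ has exactly one narrow $K$-type $\kappa_j$, and it occurs once.
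Its highest weight has $m+j$ entries $l$ and $j$ entries $l-2k$.
\end{lem}
\begin{proof}
The only narrow $K$-type of $\DD^{(m)}$ is $\det^l$.
By Frobenius reciprocity, we must count the $\det^l$-eigenvectors of $K_m$ whose weights under $\SO(2)^j$ are all at least $2k$.
After diagonalizing $\SO(2)^j$, each of these weights is a difference of two entries.
So such a vector has weight $(l,l-2k,\dots,l,l-2k,l,\dots,l)$.
Among the narrow $K$-types, this weight occurs only in $\kappa_j$, where it is extremal.
\end{proof}

The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{scalar}
The standard intertwining operator on $\tau|\cdot|^s\rtimes\DD^{(m)}$ is holomorphic and nonzero on $\kappa_1$ at every real $s\geq|m-N/2|+1/2$.
\end{prop}

The entries of the square of the generic element of $\g_m$ span a copy of $\wedge^2\C^{2m}$ in $\Sym^2\g_m$.
Its symmetrization in $U(\g_m)$ is the sum of the Casimir line and an irreducible $\g_m$-module $\QQ$.
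A pair of transversal complex Lagrangians gives a grading $\g_m=\Sym^2E^*\oplus\mathfrak{gl}(E)\oplus\Sym^2E$, with standard generators $Y_{ab}$, $E_{ab}$, $X_{ab}$.
For any such grading, $\QQ$ is generated by the elements
\[
q_{ab}=\sum_c(X_{bc}E_{ac}-X_{ac}E_{bc}).
\]

\begin{lem}\label{cyclic}
Take $m=N$ and $j\geq1$ in Lemma \ref{narrow}, and let $A$ be the submodule generated by $\kappa_j$.
Suppose that $\QQ A=0$, and write $N+2j=p+r$.
Then every $\det^l$-eigenvector of $K_r$ in $A$ lies in $U(\g_p)\kappa_j+\p_r^+A$.
\end{lem}
\begin{proof}
Use the grading with $\p^+=\Sym^2E$, and put $t=N+j+1$.
By Pieri's rule, $\p^+\otimes\kappa_j$ has the three highest weights $\kappa_j+2e_1$, $\kappa_j+e_1+e_t$ and $\kappa_j+2e_t$.
The last is narrow, so it does not occur in $A$.
The $q_{ab}$ define a map $\wedge^2E\otimes\kappa_j\to\p^+\otimes\kappa_j$ whose image is killed in $A$.
This map is nonzero: for a highest weight vector $u$, the image of $(e_1\wedge e_t)\otimes u$ contains $X_{1t}\otimes u$ with coefficient $2k$.
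Its image must be the middle constituent, which is the only common one.
Hence $\p^+\kappa_j$ has only the $K$-type $\kappa_j+2e_1$.

Filter $A$ by the spaces $U_i(\g)\kappa_j$, so that $\gr A$ is a quotient of $\Sym(\p^+\oplus\p^-)\otimes\kappa_j$.
Choose a surjection $\varpi\colon(E^*)^{\otimes2kj}\otimes\det^l\to\kappa_j$. In $\gr A$ we have
\begin{equation}\label{contract}
\sum_cX_{ac}Y_{cb}=0,\qquad\sum_cX_{ac}\,\varpi(\cdots\otimes e_c^*\otimes\cdots)=0.
\end{equation}
The first relation holds because $\QQ$ acts by zero and the Casimir operator by a scalar.
The elements in the second relation span a $K$-submodule of $\p^+\kappa_j$ whose weights have entries at most $l+1$, so they vanish.

Write $E=E_p\oplus E_r$. Modulo the images of $\p_p^\pm$ and $\p_r^+$, the space $\gr_iA$ is spanned by the images of
\[
(E_p\otimes E_r)^{\otimes\alpha}\otimes(E^*\otimes E_r^*)^{\otimes\beta}\otimes(E^*)^{\otimes2kj}\otimes{\det}^l,\qquad\alpha+\beta=i.
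\]
By the first fundamental theorem of invariant theory, the $\det^l$-eigenvectors of $K_r$ here are spanned by tensors in which the factors $E_r$ and $E_r^*$ are contracted in pairs.
If $i>0$, this forces $\alpha>0$. The image of such a tensor involves one of the sums in \eqref{contract}, with $a$ an index of $E_p$ and $c$ running over the indices of $E_r$.
Modulo $\p_p^+$ the sum extends over all $c$, and so it vanishes.
The lemma follows by induction on $i$.
\end{proof}

\subsection{Global case}
We return to the totally real field $F$.

\begin{prop}\label{rigid}
Let $\Theta\cong\otimes'_v\Theta_v$ be a nonzero representation of $G_m$ on automorphic forms, with $\Theta_v\cong(\mu_v\circ\det_m)\rtimes1$ for almost all $v$.
\begin{enumerate}
\item If $v$ is finite, then $\Theta_v$ is small. Moreover, for each $L$, every nonzero vector has nonzero image in $(\Theta_v)_{L\cdot L,\psi_B}$ for some nondegenerate $B$.
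\item If $v$ is real, then $\QQ\Theta_v=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider Fourier coefficients, evaluated at the identity, along the abelian group $C$ of \eqref{abelian}.
Call a character $\xi$ of $C$ nondegenerate if its restriction to $L\cdot L$ is.
Under $\GL(L)\ltimes\Hom(\Lambda,L)$, such a character is conjugate to some $\psi_B$. Let $\SO_\xi$ be the corresponding conjugate of $\SO(B)$.
The $\xi$-th coefficient is invariant under $\SO_\xi(F)$, and under $\SO_\xi(F_v)$ for almost all $v$.
By weak approximation it is invariant under $\SO_\xi(\A)$.

We claim that $u\in\Theta_v$ is zero if all nondegenerate coefficients vanish on $u\otimes\Theta^v$.
Take another place $v'$ with $\Theta_{v'}$ a degenerate principal series, and a nonzero $u'\in\Theta_{v'}$ supported on nondegenerate characters in the sense of (BZ).
All coefficients vanish on $u\otimes u'\otimes\Theta^{v,v'}$.
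These forms therefore vanish on $G_m(\A_\fin^{v,v'})$, and hence identically by strong approximation.
This proves the claim and the second part of (1).

Suppose that $\SO(B)$ acts nontrivially on $(\Theta_v)_{C,\psi_B}$.
The orbit of $\psi_B$ is open.
So there is a nonzero $u\in\Theta_v$ supported on it whose value at each $\xi$ is a sum of vectors $gu''-u''$ with $g\in\SO_\xi(F_v)$.
This contradicts the claim.

For (2), take $L$ Lagrangian and use the grading of the Siegel parabolic.
The $B$-th coefficient of $q_{ab}\varphi$ is a constant times that of $\sum_c(B_{bc}E_{ac}-B_{ac}E_{bc})\varphi$.
The last operator lies in $\mathfrak{so}(B)$. So the coefficient vanishes for nondegenerate $B$, and the claim applies.
\end{proof}

\begin{thm}\label{tower}
For each $j\geq0$ there is a square-integrable automorphic representation
\[
\Theta_j\cong\bigotimes_{v\mid\infty}A_{j,v}\otimes{\bigotimes_{v<\infty}}'\,\Omega_{N+2j,v}
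\]
of $G_{N+2j}$, generated by its narrow part $\Theta_j^\circ$, with $\Theta_0^\circ=\Ik$ and the following properties.
\begin{enumerate}
\item For $j\geq1$, each $A_{j,v}$ satisfies the assumptions of Lemma \ref{cyclic}.
\item The constant term of $\Theta_j^\circ$ along $P_a$ vanishes unless $a=2i\leq2j$.
In that case, its normalized restriction to the Levi subgroup is
$\Delta_i^\circ|\det|^{-(N+2j-i)/2}\otimes\Theta_{j-i}^\circ$, where $\Delta_i^\circ$ is a nonzero subspace of the residual Speh representation of $\GL_{2i}(\A)$ attached to $\tau$.
\end{enumerate}
Fix a finite place and drop it from the notation. For $m<N$ with $m\equiv N\bmod2$, put $\Omega_m=\FJ(\Omega_{m+2})$. Then:
\begin{enumerate}
\item[(T1)] For $m\geq N$, $\Omega_m$ is irreducible and unitary, and satisfies Proposition \ref{rigid} (1).
\item[(T2)] For $m\geq N$, we have $e(\Omega_m)\leq\half{m-1}$. A supercuspidal representation $\rho$ of $\GL_a$ occurring in $R_a(\Omega_m)$ satisfies $-\half{m-1}\leq e(\rho)\leq-\half{m-2}$.
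\item[(T3)] For all $m$, we have $\FJ(\Omega_{m+2})\cong\Omega_m$ and $R_2(\Omega_{m+2})\twoheadrightarrow\tau|\cdot|^{-\half{m+1}}\boxtimes\Omega_m$.
\end{enumerate}
\end{thm}
\begin{proof}
First we make a local observation.
Let $\Omega'$ be small with $R_2(\Omega')\twoheadrightarrow\tau|\cdot|^{-(m+1)/2}\boxtimes\Omega$, where $\Omega$ is an irreducible representation of $G_m$. We show that $\Omega$ satisfies (T2).
Suppose that $\Omega\subset\delta\rtimes\Omega''$, with $\delta$ essentially square-integrable of degree $b$.
Frobenius reciprocity gives a nonzero map $R_{b+2}(\Omega')\to\tau|\cdot|^{-(m+1)/2}\times\delta$.
By Lemma \ref{small} (3) with $a=1$, the source has no Whittaker functional for $\GL_{b+2}$.
In a product of essentially square-integrable representations in which no factor precedes a later one, every nonzero submodule is generic \cite{JS}.
So one of the factors of $\tau|\cdot|^{-(m+1)/2}$ precedes $\delta$.
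It follows that $e(\delta)\geq-(m-1)/2$, and that $e(\delta)\leq-(m-2)/2$ if $\delta$ is supercuspidal.

Next, let $\sigma$ be a cuspidal representation of some $G_m$.
The global intertwining operator on $\tau|\cdot|^s\rtimes\sigma$ is the product of the local operators over a large finite set $S$ of places and the factor
\begin{equation}\label{GK}
\frac{L^S(s,\sigma\times\tau)\,L^S(2s,\tau,R)}{L^S(s+1,\sigma\times\tau)\,L^S(2s+1,\tau,R)}.
\end{equation}
Here $R=\wedge^2$ for even $N$, and $R=\Sym^2$ for odd $N$ (see \cite{Ga} for covering groups).

Let $\sigma$ be generated by $\Ik$.
At real $s>1$, the factor \eqref{GK} has the same order as $L^S(s-\half{N-1},\tau\times\tau)$.
A local standard operator is never the zero operator, so the Eisenstein series has a pole at $s=(N+1)/2$.
By their constant terms, its leading Laurent coefficients form a representation $\otimes'_v\Omega'_v$ with $0\neq\Omega'_v\subset\tau_v|\cdot|^{-(N+1)/2}\rtimes\sigma_v$.
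For almost all $v$, this is the Langlands subrepresentation, which is $(\mu_v\circ\det_{N+2})\rtimes1$ by \cite[Theorem 3.1 (2)]{At} with $r=0$.
Proposition \ref{rigid} and the observation give (T2) for $\Omega_N=\Ik_v$.

Now form the Eisenstein series induced from $\tau|\cdot|^{s_1}\times\dots\times\tau|\cdot|^{s_j}\rtimes\sigma$ with narrow sections, near the point
\[
\lambda=\left(\half{N-1}+j,\ \dots,\ \half{N-1}+1\right).
\]
At the finite places, all intertwining integrals converge at $\lambda$ by (T2). The image of the long one is the Langlands quotient, which we call $\Omega_{N+2j}$.
At a real place, each operator acts on $\kappa_j$ by a product of rank one scalars, all finite and nonzero at $\lambda$.
For the factors coming from $G_{N+2}$, this is Proposition \ref{scalar}.
For those coming from $\GL_4(\R)$, narrowness allows only the minimal $\mathrm{O}(4)$-type of $\tau\times\tau$, which survives in the Langlands quotient \cite{V}.

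Hence the only singularities through $\lambda$ are the simple poles of partial $L$-functions along $s_i-s_{i+1}=1$ and $s_j=(N+1)/2$.
These correspond to the $j$ simple roots, and only the long Weyl element inverts all of them.
Let $\Theta_j$ be generated by the $j$-fold residues.
Its cuspidal component is the residue of the long operator, with the single exponent $-\lambda$.
This gives square-integrability and the tensor product decomposition \cite[I.3, I.4.11]{MW}.
Proposition \ref{rigid} yields (1) and (T1), and the observation yields (T2).

The vanishing in (2) follows from the cuspidal support.
For the rest of (2), factor the long operator so that the long operator of $\GL_{2i}\times G_{N+2j-2i}$ is applied last.
An automorphic form is determined by its cuspidal components. So the restriction lies in the tensor product of the twisted Speh representation with $\Theta_{j-i}^\circ$.
It is nonzero, and $\Theta_{j-i}^\circ$ is irreducible under the finite adelic group and the archimedean maximal compact subgroup. This proves (2).

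Let $m\geq N$. By Lemma \ref{small}, $\FJ(\Omega_{m+2})$ is the space of Whittaker coinvariants of $R_2(\Omega_{m+2})$ for $\GL_2$, and only the exponent $-(m+1)/2$ contributes to it.
By (L), this part of the Jacquet module is $\tau|\cdot|^{-(m+1)/2}\boxtimes\Omega_m$. This proves (T3) for $m\geq N$.

To descend, take a hyperbolic plane $B$ on $L\subset W_m$, and apply $(L\cdot L,\psi_B)$-coinvariants to the surjection in (T3).
The resulting map factors through evaluation at $0$ in the mixed model of $\omega_B$, on which $\GL_2$ acts by $|\det|$.
The normalizing characters of the two Jacquet functors differ by $|\det|^2$.
We obtain $R_2(\FJ\,\Omega_{m+2})\twoheadrightarrow\tau|\cdot|^{-(m-1)/2}\boxtimes\FJ\,\Omega_m$, which is (T3) for $m-2$.
\end{proof}

When $N=3$, Lemma \ref{small} (2) also holds for $\Omega_3$, because $\Omega_3$ is a quotient of $R_2(\Omega_5)$.

\section{Local Miyawaki liftings}\label{s.local}

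\subsection{Local main theorem}
Fix a finite place, with its tower $(\Omega_m)$.
In this section $n,r\geq0$ vary, subject to $n+r\equiv N\bmod2$.
For a representation $Z$ of $G_r$ of finite length, put $\MM^{(n)}(Z)=(\Omega_{n+r}\otimes Z^\vee)_{G_r}$. Thus
\[
\Hom_{G_n}(\MM^{(n)}(Z),Z')=\Hom_{G_n\times G_r}(\Omega_{n+r},Z'\boxtimes Z).
\]
We say that $Z'$ and $Z$ are \emph{paired} if this space is nonzero.
By (T3) and a comparison of modulus characters,
\begin{equation}\label{up}
R_2(\MM^{(n+2)}(Z))\twoheadrightarrow\tau|\cdot|^{-\half{n-r+1}}\boxtimes\MM^{(n)}(Z).
\end{equation}

\begin{thm}\label{howe}
Let $n+r\geq N$, and let $\pi$ be an irreducible representation of $G_r$.
\begin{enumerate}
\item $\MM^{(n)}(\pi)$ has finite length. It is nonzero and irreducible for all sufficiently large $n$.
\item If $\MM^{(n)}(\pi)\neq0$, its maximal semisimple quotient $\theta^{(n)}(\pi)$ is irreducible and determines $\pi$.
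\item Suppose that $n\geq r$, $e(\pi)<1/2$ and $\MM^{(n)}(\pi)\neq0$. Then $e(\theta^{(n)}(\pi))<\half{n-r+1}$, and $\theta^{(n+2)}(\pi)$ is the socle of $\tau|\cdot|^{-\half{n-r+1}}\rtimes\theta^{(n)}(\pi)$.
\item If $n\geq r$ and $\tau|\cdot|^s\rtimes\pi$ is irreducible for all $s\in\half{n-r+1}+\Z_{\geq0}$, then $\MM^{(n)}(\pi)\neq0$.
\end{enumerate}
\end{thm}

\subsection{Jacquet modules of the kernel}
\begin{prop}\label{kudla}
Let $m=p+q\geq N$ and $1\leq a\leq p$.
The normalized Jacquet module of $\Omega_m$ along $P_a\subset G_p$ has a filtration with quotients $J_0,\dots,J_a$, as follows.
\begin{enumerate}
\item The submodule $J_0$ is $\Ind_{P_a}^{G_q}(C_c^\infty(\GL_a)\otimes\Omega_{m-2a})$, where the two copies of $\GL_a$ act by translations. It is zero if $a>q$.
\item For $b\geq1$, $J_b$ is parabolically induced from the stabilizer in $\GL_a$ of a subspace of dimension $b$. The generalized central characters of $\GL_b$ on the inducing module are among those on $R_b(\Omega_m)\otimes|\det|^q$. Moreover, $J_a=R_a(\Omega_m)\otimes|\det|^q$.
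\end{enumerate}
\end{prop}
\begin{proof}
Let $L\subset W_p$ define $P_a$. The group $L\cdot W_q$ acts on the Jacquet module, and gives a sheaf on $\Hom(L,W_q)$ with stalks $(\Omega_m)_x$.
Stratify by $b=\dim\ker x$.

By Lemma \ref{small}, the support in the open stratum is contained in the single orbit of injective isotropic maps.
On its stalk, $U_X$ acts trivially and the diagonal $\GL_a$ acts by $|\det|^{m-a+1}$.
This is the product of the square roots of the modulus characters of $P_a\subset G_p$ and $P_a\subset G_q$. So (1) follows from (T3).

For $b\geq1$, Lemma \ref{small} (3) shows that the stalks with kernel $L_0$ are quotients of $(\Omega_m)_{U_{L_0}}$.
The square roots of the modulus characters of $P_b$ in $G_m$ and in $G_p$ differ by $|\det|^q$. This gives (2).
\end{proof}

\begin{cor}\label{transfer}
Keep this notation. Let $Z$ be a representation of $G_{p-a}$ of finite length, and let $\Sigma$ be an irreducible representation of $\GL_a$. There is a natural map
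\[
\Sigma^\vee\rtimes\MM^{(q-a)}(Z)\to\MM^{(q)}(\Sigma\rtimes Z),
\]
whose source is understood to be zero if $a>q$.
\begin{enumerate}
\item It is surjective if $\Sigma$ is a subquotient of a product of essentially square-integrable representations with exponents less than $\half{q-p+1}$.
\item It is bijective if $\Sigma$ is supercuspidal and $e(\Sigma)\notin[\half{q-p+1},\half{q-p+2}]$. In this case $\Ext^i(J_b,\Sigma\boxtimes Z)=0$ for all $i\geq0$ and $b\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
The map comes from $J_0$ by Frobenius reciprocity.
By (T2) and (L), the exponents of $\GL_b$ in Proposition \ref{kudla} (2) are at least $(q-p+1)/2$.
In case (1), Casselman's criterion shows that its exponents in the opposite Jacquet module of $\Sigma$ are smaller.
So $\Hom(J_b,\Sigma\boxtimes Z)=0$ by the second adjointness.
In case (2), $J_b$ has no supercuspidal component for $0<b<a$. By (T2), the supercuspidal component of $J_a$ has central characters different from that of $\Sigma$.
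\end{proof}

\begin{rem}\label{obstruction}
Suppose that $N=2$ and $\Omega_2$ is supercuspidal, as happens for suitable Saito--Kurokawa lifts.
Then $\Omega_0=0$, and Proposition \ref{kudla} shows that $\MM^{(1)}(\pi)=0$ for every non-supercuspidal irreducible representation $\pi$ of $G_1$.
\end{rem}

\subsection{The stable range}
Fix $r$ and $c>0$, and take $d\equiv N\bmod2$ larger than $2c+2$, $3r+2$ and $N+2r$.
For $p\leq r$, let $\mathcal{C}_p$ be the category of representations of $G_p$ of finite length whose cuspidal supports have exponents in $[-c,c]$.
Define a covariant right exact functor on $\mathcal{C}_p$ by
\[
T(Z)=\MM^{(p+d)}(Z^*).
\]

\begin{prop}\label{stable}
The functor $T$ is exact and faithful. It sends irreducible representations to irreducible ones, and is injective on their isomorphism classes.
\end{prop}
\begin{proof}
We use induction on $p$. The case $p=0$ is (T1). Put $q=p+d$ and $\Omega=\Omega_{p+q}$.
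Corollary \ref{transfer} (2) applies to every supercuspidal $\rho$ with $|e(\rho)|\leq c$, on either factor of $G_q\times G_p$. In particular,
\begin{equation}\label{commute}
T(\rho\rtimes Z)\cong\rho\rtimes T(Z).
\end{equation}

\emph{Step 1: a left inverse.}
Take $L\subset W_q$ isotropic of dimension $2p$, and $x_0\colon L\to W_{q-2p}$ such that $x_0^*\pair{\,,}$ is nondegenerate.
Let $\WW$ be the exact functor of coinvariants for $(U_L\cap G_q,\psi_{x_0})$.
Its values are representations of the stabilizer of $x_0$, which is a cover of $\Sp_p\times\Sp_{q-3p}$.

The space $\WW(\Omega)$ defines a sheaf on $\Hom(L,W_p)$ with stalks $\Omega_{x_0+y}$.
By Lemma \ref{small}, it is supported on the $y$ with $y^*\pair{\,,}=-x_0^*\pair{\,,}$, and its stalks there are $\Omega_{q-3p}$.
These $y$ form a torsor under each of the two copies of $\Sp_p$, and the diagonal copy acts trivially on the stalk.
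Hence there is a natural isomorphism
\begin{equation}\label{inverse}
\WW(T(Z))\cong(Z^*)^\vee\boxtimes\Omega_{q-3p},
\end{equation}
where the two copies of $\Sp_p$ are identified by means of one such $y$.
Since $\Omega_{q-3p}$ is irreducible, $T$ is faithful and injective on isomorphism classes.

\emph{Step 2: exactness.}
It suffices to show that $\Ext^i_{G_p}(\Omega,Z)=0$ for $i>0$ and $Z\in\mathcal{C}_p$.
This is clear for supercuspidal $Z$.
For $Z=\rho\rtimes Z'$, only $J_0$ contributes.
As a module over $\GL_a\times G_{p-a}$, it is a direct sum of copies of $C_c^\infty(\GL_a)\boxtimes\Omega_{p+q-2a}$, so the induction hypothesis on these $\Ext$ groups applies.
Every non-supercuspidal irreducible $\pi$ fits in an exact sequence $0\to Z''\to\rho\rtimes Z'\to\pi\to0$ in $\mathcal{C}_p$.
Thus $\Ext^i(\Omega,\pi)$ embeds in $\Ext^{i+1}(\Omega,Z'')$.
The cohomological dimension is finite, so we conclude by descending induction on $i$.

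\emph{Step 3: $\WW(Y)\neq0$ for every nonzero $G_q$-submodule $Y\subset\Omega$.}
By (T1), $Y$ has nonzero coinvariants for some nondegenerate form of dimension $4p+3$.
Such a form contains a split form of dimension $4p$.
So $Y_{U^-,\psi_x}\neq0$ by \eqref{exchange}, applied in $G_q$ with $a=2p$.

This space embeds in $\Omega_{U^-,\psi_x}$, whose stalks are the $\Omega_{x+t+y}$ with $t$ skew and $y\in\Hom(L,W_p)$.
They vanish unless $2t=-y^*\pair{\,,}$.
The remaining maps $x+t+y$ are parametrized by $y$. They are injective and isotropic, so they lie in one orbit of the Levi subgroup of $G_{p+q}$.
Therefore the support of a section is open in $\Hom(L,W_p)$.
If it is nonempty, it contains an invertible $y$, for which $x+t$ is conjugate to $x_0$. Hence $\WW(Y)\neq0$.

\emph{Step 4: supercuspidal $\pi$.}
Here $T(\pi)$ embeds in $\Omega$, and $\WW(T(\pi))$ is irreducible.
By Step 3, $\WW$ is injective on $\mathrm{End}(T(\pi))$, so this algebra is $\C$.
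In particular the Bernstein center acts by a character, and finitely generated submodules have finite length.
They are unitary by (T1). Hence $T(\pi)$ is semisimple, and so irreducible.

\emph{Step 5: general $\pi$.}
Embed $\pi$ in $\rho\rtimes\pi'$, with $\rho$ supercuspidal and $\pi'$ irreducible.
By \eqref{commute} and (MVW), $T(\pi)$ is a quotient of $\rho^\vee\rtimes T(\pi')$.
Let $\Pi$ be an irreducible quotient of $T(\pi)$.
Since $T(\pi')$ is irreducible, (MVW) embeds $\Pi$ in $\rho\rtimes T(\pi')$.
We obtain a map $f\colon T(\pi)\to T(\rho\rtimes\pi')$ with image $\Pi$.

Let $D$ be the left adjoint of the functor $\rho\rtimes(\cdot)$.
By (MVW), the right adjoint of $\rho^\vee\rtimes(\cdot)$ sends $\pi$ to $(D\pi)^*$.
Applying Corollary \ref{transfer} (2) on the factor $G_q$, we get
\begin{align*}
\Hom(T(\pi),\rho\rtimes T(\pi'))
&\cong\Hom(\rho^\vee\rtimes\MM^{(p-a)}(T(\pi')),\pi)\\
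&\cong\Hom(T(D\pi),T(\pi')).
\end{align*}
A nonzero element of the last space is surjective, so it remains nonzero under $\WW$.
By \eqref{inverse}, the dimension of this space is at most that of $\Hom(D\pi,\pi')=\Hom(\pi,\rho\rtimes\pi')$.
Since $T$ is faithful, $f=T(f_0)$ for some nonzero $f_0\colon\pi\to\rho\rtimes\pi'$.
By Step 2, $f$ is injective. Hence $T(\pi)=\Pi$.
\end{proof}

\subsection{Socles of induced representations}
We use the following theorem of Lapid--M\'inguez \cite{LM}, based on \cite{KKKO}.
If $\Delta$ is a representation of a general linear group with $\Delta\times\Delta$ irreducible, then for every irreducible $\Sigma$ the socle of $\Delta\times\Sigma$ is irreducible and determines $\Sigma$.
The assumption holds for twists of irreducible unitary representations.

\begin{lem}\label{socle}
Suppose that $\Delta\times\Delta$ is irreducible and that the cuspidal support of $\Delta$ has negative exponents.
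Then for every irreducible representation $\Pi$ of $G_n$, the socle of $\Delta\rtimes\Pi$ is irreducible and determines $\Pi$.
\end{lem}
\begin{proof}
Let $R_b^-$ be the direct summand of $R_b$ on which the cuspidal support of $\GL_b$ has negative exponents.
Take $b$ maximal with $R_b^-(\Pi)\neq0$, and let $\Pi^-\boxtimes\Pi^+$ be an irreducible quotient.
Then $R_i^-(\Pi^+)=0$ for $i>0$.
If $\Sigma$ has degree $b'$ and cuspidal support with negative exponents, the geometric lemma gives
\[
R^-_{b'}(\Sigma\rtimes\Pi^+)=\Sigma\boxtimes\Pi^+,\qquad R_i^-(\Sigma\rtimes\Pi^+)=0\quad(i>b').
\]
So $\Pi$ is the socle of $\Pi^-\rtimes\Pi^+$, and $\Pi$ and $(\Pi^-,\Pi^+)$ determine each other.
If an irreducible $\Pi_1$ embeds in $\Delta\rtimes\Pi\subset\Delta\times\Pi^-\rtimes\Pi^+$, the same formulas show that $\Pi_1^+\cong\Pi^+$ and that
$\Hom(\Pi_1,\Delta\rtimes\Pi)$ embeds in $\Hom(\Pi_1^-,\Delta\times\Pi^-)$.
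Now apply the theorem above.
\end{proof}

\subsection{Proof of Theorem \ref{howe}}
Part (1) follows from Proposition \ref{stable} and \eqref{up}.

For (2), we must show that paired irreducible representations $\Pi$ and $\pi$ determine each other, and that $\Hom(\Omega_{n+r},\Pi\boxtimes\pi)$ is a line.
This is symmetric in the two groups, so we may assume that $n\geq r$.

Suppose that $n>r$, and put $s_0=(n-r+1)/2$.
Let $\Delta$ be the socle of $\tau|\cdot|^{-s_0-j+1}\times\dots\times\tau|\cdot|^{-s_0}$. It is a twist of a unitary representation, and its cuspidal support has negative exponents because $s_0\geq1$.
By (T2), (T3) and (L), $R_{2j}(\Omega_{n+r+2j})$ surjects onto $\Delta|\det|^{-r}\boxtimes\Omega_{n+r}$. Hence
\[
\Hom(\Omega_{n+r},\Pi\boxtimes\pi)\hookrightarrow\Hom(\MM^{(n+2j)}(\pi),\Delta\rtimes\Pi).
\]
Take $j$ so large that Proposition \ref{stable} applies to the representations of $G_r$ being compared. The assertion then follows from Lemma \ref{socle}.

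Suppose that $n=r$.
As in (L), write $\pi\subset\Sigma\rtimes\pi_0$ and $\Pi\subset\Sigma'\rtimes\Pi_0$, with $\pi_0,\Pi_0$ tempered and $\Sigma,\Sigma'$ of degrees $a,a'$.
By Corollary \ref{transfer} (1), $\MM^{(r)}(\pi)$ is a quotient of $\Sigma^\vee\rtimes\MM^{(r-a)}(\pi_0)$.
So $\Sigma$ occurs in $R_a(\Pi)$, and (L) gives
\[
a\,e(\Sigma)\geq\epsilon_1(\Pi)+\dots+\epsilon_a(\Pi)\geq a'e(\Sigma').
\]
By symmetry equality holds throughout, which forces $a\geq a'$. By symmetry again $a=a'$, and then $\Sigma\cong\Sigma'$ by (L).
The second adjointness, (L) and \eqref{up} now give
\begin{align*}
\Hom(\Omega_{2r},\Pi\boxtimes\pi)&\hookrightarrow\Hom(\MM^{(r-a)}(\pi_0),\Pi_0)\\
&\hookrightarrow\Hom\bigl(\MM^{(r-a+2j)}(\pi_0),\ \tau|\cdot|^{\frac12-j}\times\dots\times\tau|\cdot|^{-\frac12}\rtimes\Pi_0\bigr).
\end{align*}
For large $j$, the source in the last space is irreducible.
By the Langlands classification, the space is a line and $\pi_0$ determines $\Pi_0$.
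So $\pi$ determines $\Pi$, and the converse holds by symmetry. This proves (2).

For (3), apply Corollary \ref{transfer} (1) on the factor $G_n$ to the first Langlands factor of $\theta^{(n)}(\pi)$. With (L), this shows that
\[
e(\theta^{(n)}(\pi))\leq\max\left\{e(\pi),\half{n-r-1}\right\}<s_0=\half{n-r+1}.
\]
By \eqref{up}, for large $j$ the irreducible representation $\MM^{(n+2j)}(\pi)$ is the Langlands subrepresentation of $\tau|\cdot|^{-s_0-j+1}\times\dots\times\tau|\cdot|^{-s_0}\rtimes\theta^{(n)}(\pi)$.
The same applies with $n+2$ in place of $n$. Comparing the Langlands data gives (3).

For (4), by (1) and descending induction we may assume that $\Pi=\theta^{(n+2)}(\pi)$ is nonzero.
By \eqref{up} on the other factor, $\Pi$ is paired with $\tau|\cdot|^{s_0}\rtimes\pi\cong\tau|\cdot|^{-s_0}\rtimes\pi$.
By Corollary \ref{transfer} (1), $\Pi$ is a quotient of $\tau|\cdot|^{s_0}\rtimes\MM^{(n)}(\pi)$. Hence $\MM^{(n)}(\pi)\neq0$.
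\qed

\section{Global Miyawaki liftings}\label{s.global}
From now on $N=n+r$ again.

\subsection{Proof of Theorem \ref{main}}
The lift is cuspidal by the Fourier expansion argument of \cite[Lemma 4.1]{At}, so it is semisimple.
For an irreducible $\Pi$, the space $\Hom(\MM^{(n)}(\pi),\Pi)$ embeds in $\Hom(\Ik,\Pi\boxtimes\pi)$.
By Theorem \ref{howe} (2), the latter is zero unless $\Pi_v\cong\theta^{(n)}(\pi_v)$ for all finite $v$.
It has dimension at most one, since by the same theorem any two of its elements are proportional on the vectors unramified outside any large finite set.
This proves (1).

Part (2) depends only on almost all places, where it is \cite[Theorem 3.1 (5)]{At}.

For (3), the double lift is irreducible or zero by (1), which holds for either order of the ranks.
Let $\Phi\neq0$ be the lift of $\varphi$ by a kernel $\Theta$.
The lift of $\Phi$ by the same kernel has inner product $\pair{\Phi,\Phi}$ with $\varphi$.
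So the double lift is not orthogonal to $\pi$, and is therefore isomorphic to it.
For multiplicity one in the tempered case, see \cite[Theorem 4.2 (3)]{At}.
\qed

\subsection{The tower of liftings}
\begin{lem}\label{constant}
Let $\Theta\in\Theta_j$ with $j\geq1$, let $N+2j=p+q$, and let $\varphi$ be a cusp form on $G_q$.
For an isotropic $L\subset W_p$, the constant term of $\int_{[G_q]}\Theta(g,h)\overline{\varphi(h)}\,dh$ along $U_L\cap G_p$ is obtained by replacing $\Theta$ with its constant term along $U_L$.
\end{lem}
\begin{proof}
Expand the constant term of $\Theta$ along $U_L\cap G_p$ as $\sum_x\Theta_x$, where $x\in\Hom(L,W_q)$ and $\Theta_x$ is the $(U_L,\psi_x)$-coefficient.
Integration by parts shows that $\sum_x|\Theta_x|$ has moderate growth.
Apply Lemma \ref{small} at one finite place.
Only isotropic $X=x(L)$ occur, and by strong approximation $\Theta_x$ is left invariant under $U_X(\A)$.
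Group the terms according to $X$ and unfold. Those with $X\neq0$ vanish because $\varphi$ is cuspidal.
\end{proof}

For an irreducible $\pi\subset\Sc(G_r)$, let $\MM_j(\pi)$ be the space of lifts of $\pi$ to $G_{n+2j}$ with kernels in $\Theta_j^\circ$. Thus $\MM_0(\pi)=\MM^{(n)}(\pi)$.

\begin{prop}\label{globalstable}
We have $\MM_{2r}(\pi)\neq0$.
\end{prop}
\begin{proof}
Suppose otherwise. Fix $0\neq\varphi\in\pi$, and put $p=n+4r$.
At each real place, integration against $\overline\varphi$ factors through the $\det^l$-eigenspace of $K_r$ and kills the image of $\p_r^+$.
By Lemma \ref{cyclic}, applied at one place at a time, the lift of $\varphi$ vanishes for every kernel in $\Theta_{2r}$.
By real analyticity it vanishes for every right translate $\Theta$ of such a kernel.

Choose a rational isotropic $L\subset W_p$ of dimension $2r$, and a rational $x_0\colon L\to W_{p-2r}$ with $x_0^*\pair{\,,}$ nondegenerate.
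By Lemma \ref{small} (2), the coefficient $\Theta_{x_0+y}$ with $y\in\Hom(L,W_r)$ vanishes unless $x_0+y$ is isotropic.
These $y$ form a torsor under $\Sp_r(F)$. Fix one, and put $x=x_0+y$.
The $\psi_{x_0}$-coefficient of the lift unfolds to the absolutely convergent integral
\[
\int_{\Sp_r(\A)}\Theta_x(h)\overline{\varphi(h)}\,dh=0.
\]
Translating $\Theta$ by $u\in(L\cdot W_r)(\A)$ multiplies the integrand by $\psi_{h^{-1}y}(u)$.
Since $h\mapsto h^{-1}y$ is injective, uniqueness of Fourier transforms shows that the integrand is identically zero.
Translating $\Theta$ again, we get $\Theta_x=0$ for all $\Theta$.

However, the Speh representation of $\GL_{4r}(\A)$ attached to $\tau$ has a nonzero Fourier coefficient along the radical of type $(2r,2r)$ with respect to $\psi\circ\mathrm{tr}$ \cite{JL}.
By Theorem \ref{tower} (2), this coefficient of the constant term along $P_{4r}$ is nonzero.
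It is an integral of $\Theta_x$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{nonvan}}
By \cite[Lemma B.8]{At}, we have $e(\pi_v)<1/2$ for all finite $v$.
The local factors of $L(s,\pi\times\tau)$ are finite at $s=1/2$, so we may use partial $L$-functions.

Let $\sigma$ be generated by an irreducible subrepresentation of $\Sc(G_r)$.
For a narrow section $f$ of $\tau|\cdot|^s\rtimes\sigma$, let $E(f,s)$ be the Eisenstein series and $M(s)$ the intertwining operator.
Let $\Phi$ be a smooth function of uniform moderate growth on $\Sp_{r+2}(F)\backslash G_{r+2}(\A)$, whose constant term $\Phi_P$ along $P=P_2$ transforms with a single real normalized exponent $\nu$.
For $\operatorname{Re}s\gg0$, the truncation $\Lambda^TE(f,s)$ is the sum over $P(F)\backslash\Sp_{r+2}(F)$ of $f\cdot1_{H\leq T}-M(s)f\cdot1_{H>T}$, where $H$ is the logarithmic height \cite[IV.2]{MW}.
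Unfolding and meromorphic continuation give, for suitable measures,
\begin{equation}\label{MS}
\pair{\Lambda^TE(f,s),\Phi}=\frac{e^{(\nu+s)T}}{\nu+s}\pair{f,\Phi_P}+\frac{e^{(\nu-s)T}}{\nu-s}\pair{M(s)f,\Phi_P}.
\end{equation}
The order of a pole of the left side is at most that of $M(s)f$ \cite[I.4.10]{MW}.
\medskip

Suppose first that $\Pi=\MM^{(n)}(\pi)\neq0$. Then (a) holds by Theorem \ref{main}.
Let $n=r$, and let $\sigma$ be generated by $\Pi$.
By Lemma \ref{constant} and Theorem \ref{tower} (2), some $\Phi\in\MM_1(\pi)$ has as its constant term a nonzero narrow vector of $\tau|\cdot|^{-1/2}\rtimes\sigma$.
Formula \eqref{MS} with $\nu=-1/2$ shows that $M(s)$ has a pole at $1/2$.
The local operators are holomorphic there, by Theorem \ref{howe} (3) and Proposition \ref{scalar}.
So \eqref{GK} has a pole.
Since $\Pi$ is nearly equivalent to $\pi$ and the pole of $\zeta_F^S(2s)$ is simple, we obtain $L^S(1/2,\pi\times\tau)\neq0$.
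\medskip

Conversely, assume (a) and (b).
By Proposition \ref{globalstable} there is a least $j$ with $\MM_j(\pi)\neq0$. Suppose that $j\geq1$.
By Lemma \ref{constant} and Theorem \ref{tower} (2), the elements of $\MM_j(\pi)$ are cuspidal, hence rapidly decreasing.
Choose an irreducible cuspidal automorphic representation $\Pi$ of $G_{n+2j}$ which is not orthogonal to them.
Then $\Pi_v\cong\theta^{(n+2j)}(\pi_v)$ for all finite $v$.
Put $\nu=\half{n-r-1}+j$. By (a) and Theorem \ref{howe} (3),
\begin{equation}\label{embed}
\Pi_v\subset\tau_v|\cdot|^{-\nu}\rtimes\theta^{(n+2j-2)}(\pi_v).
\end{equation}

Now lift $\Pi$ to $G_{r+2}$ with kernels in $\Theta_{j+1}^\circ$, and let $\sigma$ be generated by $\pi$.
By Lemma \ref{constant} and Theorem \ref{tower} (2), the constant term $\Phi_P$ of such a lift $\Phi$ has the exponent
\[
-\half{N+2j+1}+(n+2j)=\nu.
\]
Its orthogonal projection $\Phi'$ to $\tau|\cdot|^\nu\rtimes\sigma$ is narrow, and is nonzero for suitable data by the choice of $\Pi$.
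Fix a large finite set $S$ outside which these data are unramified.
Let $Y$ be the span of the $\Phi'$ as the data vary at the finite places of $S$.

The module $Y$ has finite length over these places. Let $\otimes_v\pi_v'$ be an irreducible quotient.
Then $\pi_v'$ is a subquotient of $\tau_v|\cdot|^\nu\rtimes\pi_v$ which is paired with $\Pi_v$.
By \eqref{embed} and Corollary \ref{transfer} (1) with $(p,q)=(n+2j,r+2)$, the representation $\tau_v|\cdot|^{-\nu}$ occurs in $R_2(\pi'_v)$.
Since $\nu>e(\pi_v)$, it follows from (L) that $\pi_v'$ is the Langlands quotient.
This constituent occurs once, and it is the image of the convergent local operator $M_v(\nu)$.
Together with Proposition \ref{scalar}, this shows that $\otimes_{v\in S}M_v(\nu)$ is nonzero on $Y$.

The factor \eqref{GK} does not vanish at $\nu$. This is (b) if $\nu=1/2$. Otherwise $\nu\geq1$, and Rankin--Selberg $L$-functions have no zeros there.
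Let $\epsilon\geq0$ be its order of pole, and put $M^\dagger=\lim_{s\to\nu}(s-\nu)^\epsilon M(s)$. We have shown that $M^\dagger Y\neq0$.

On the other hand, multiply \eqref{MS} by $(s-\nu)^{\epsilon+1}$ and let $s\to\nu$.
We get $\pair{M^\dagger f,\Phi'}=0$ for all narrow $f$.
Since $M(s)$ is self-adjoint for real $s$, this means that $M^\dagger Y=0$.
This contradiction shows that $j=0$.
\qed

\begin{cor}\label{explicit}
Let $\pi$ have a tempered $A$-parameter, and let $n\geq r+2$.
At each finite place where $\Ik_v$ is not of the form $(\mu_v\circ\det_N)\rtimes1$, suppose that the tensor product of the $L$-parameters of $\pi_v$ and $\tau_v$ contains no $\mathbf{1}\boxtimes S_i$ with $i\geq n-r$. Here $S_i$ is the $i$-dimensional irreducible representation of $\SL_2(\C)$.
Then $\MM^{(n)}(\pi)\neq0$. In particular, this holds for every Ikeda lift when $n\geq3r+3$.
\end{cor}
\begin{proof}
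Let $s\in\half{n-r+1}+\Z_{\geq0}$.
By \cite[Proposition B.2]{At}, a standard module is irreducible if its adjoint $L$-function is regular at $1$.
Here $s\geq3/2$, $2s\in\Z$ and $e(\pi_v)<1/2$. So for $\tau_v|\cdot|^s\rtimes\pi_v$, a pole can come only from $L(1-s,\pi_v\times\tau_v)$, and it requires a summand $\mathbf{1}\boxtimes S_{2s-1}$.
Now apply Theorem \ref{howe} (4) and Theorem \ref{nonvan}.
The last assertion holds because only $S_i$ with $i\leq2r+2$ can occur.
\end{proof}

\appendix
\section{An intertwining operator at a real place}\label{app}
We prove Proposition \ref{scalar}. Put $\alpha=s-k+\frac12$, $\beta=s+k-\frac12$ and $c=l-m$.
We write $\doteq$ for equality up to a nonzero constant, and $(z)_i=\Gamma(z+i)/\Gamma(z)$.
We shall show that the scalar on $\kappa_1$ is
\begin{equation}\label{formula}
C(s)\doteq\frac{\Gamma(s)\,\Gamma(s+\frac12)\,\Gamma(\beta+c)}{\beta\,\Gamma(\alpha+l)\,\Gamma(\beta+l)\,\Gamma(\beta-c+1)}.
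\end{equation}
All the arguments are positive for $s\geq|m-N/2|+1/2$, so this suffices.

Let $[z]$ be the character of the cover of $\GL_1(\R)$ which equals $|\cdot|^z$ on the positive reals and agrees with $\det^l$ on the maximal compact subgroup.
Then $\tau|\cdot|^s$ is a quotient of $[\alpha]\times[\beta]$, and $\DD^{(m)}\subset[c]\times[c+1]\times\dots\times[l-1]\rtimes1$.

The $K$-type $(l,\dots,l,l-2i)$ occurs once in $[z]\rtimes\DD^{(m)}$. Let $\gamma_i(z)$ be the scalar of the intertwining operator on it.
For $i=0$, the usual rank one integrals give
\[
\gamma_0(z)\doteq\frac{2^{-z}\Gamma(z)}{\Gamma(\half{z+1+l})\Gamma(\half{z+1-l})}\prod_{t=c}^{l-1}\prod_\pm\frac{\Gamma(\half{z\pm t})}{\Gamma(\half{z\pm t+1})}
\doteq\frac{\Gamma(z)\,\Gamma(\half{z+c})}{\Gamma(z+l)\,\Gamma(\half{z-c+1})}.
\]
Let $f_i$ be the extremal vector of weight $(l-2i,l,\dots,l)$ whose value at the identity is a fixed lowest weight vector.
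The lowering operator of the first $\SL_2$ sends $f_i$ to a multiple of $f_{i+1}$.
Restriction to this $\SL_2$ shows that the multiple is $(z+1-c+2i)/2$. Therefore
\[
\gamma_i(z)=\gamma_0(z)\,\frac{(\half{1-c-z})_i}{(\half{1-c+z})_i}.
\]

We have $\kappa_1=\det^l\otimes\Sym^{2k}E^*$.
By Frobenius reciprocity, its multiplicity space in $[\alpha]\times[\beta]\rtimes\DD^{(m)}$ is spanned by the monomials $u^{2k-2i}v^{2i}$ in the first two coordinates.
The map to the multiplicity space of the quotient $\tau|\cdot|^s\rtimes\DD^{(m)}$ extracts the $\SO(2)$-weight $2k$, so it is evaluation at $(u,v)=(1,\sqrt{-1})$.
Factor the operator as
\[
(\alpha,\beta)\to(\alpha,-\beta)\to(-\beta,\alpha)\to(-\beta,-\alpha),
\]
and apply it to $u^{2k}$. The first step multiplies by $\gamma_0(\beta)$. The second sends $u^{2k}$ to
\[
\int_\R\frac{(xu-v)^{2k}\,dx}{(1+x^2)^{k+s+1/2}}
=\sum_{i=0}^k\binom{2k}{2i}\frac{\Gamma(k-i+\frac12)\Gamma(s+i)}{\Gamma(\beta+1)}\,u^{2k-2i}v^{2i}.
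\]
The third multiplies the $i$-th term by $\gamma_i(\alpha)$. Hence
\[
C(s)\doteq\gamma_0(\alpha)\gamma_0(\beta)\frac{\Gamma(s)}{\Gamma(\beta+1)}
\sum_{i=0}^k\frac{(-k)_i\,(s)_i\,(\half{1-c-\alpha})_i}{i!\,(\frac12)_i\,(\half{1-c+\alpha})_i}.
\]
This terminating ${}_3F_2$ is balanced, because $\alpha=s-k+\frac12$.
By the Pfaff--Saalsch\"utz formula it equals
\[
\frac{(\alpha)_k\,(\half{\alpha+c})_k}{(\frac12)_k\,(\half{\alpha-c+1})_k}.
\]
Since $\alpha+k=s+\frac12$ and $\alpha+2k=\beta+1$, the duplication formula now gives \eqref{formula}.
\qed

\begin{thebibliography}{KKKO}
\bibitem[APS]{APS} J.~Adams, D.~Prasad and G.~Savin, \emph{Euler--Poincar\'e characteristic for the oscillator representation}, Progr. Math. 323, 2017.
\bibitem[Ar]{Ar} J.~Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem[At]{At} H.~Atobe, \emph{A theory of Miyawaki liftings: the Hilbert--Siegel case}, Math. Ann. 376 (2020). We follow the numbering of arXiv:1712.03624.
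\bibitem[BZ]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[Bl]{Bl} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, Aspects Math. E37, 2006.
\bibitem[D]{D} J.~Droschl, \emph{Proof of a conjecture of Kudla and Rallis on quotients of degenerate principal series}, Adv. Math. 464 (2025), 110145.
\bibitem[GT]{GT} W.~T.~Gan and S.~Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).
\bibitem[Ga]{Ga} F.~Gao, \emph{The Langlands--Shahidi $L$-functions for Brylinski--Deligne extensions}, Amer. J. Math. 140 (2018).
\bibitem[G]{G} D.~Ginzburg, \emph{A construction of CAP representations in classical groups}, Int. Math. Res. Not. (2003).
\bibitem[GRS]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{On a correspondence between cuspidal representations of $\GL_{2n}$ and $\widetilde{\Sp}_{2n}$}, J. Amer. Math. Soc. 12 (1999).
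\bibitem[GS]{GS} D.~Ginzburg and D.~Soudry, \emph{A new regularized Siegel--Weil type formula, part I}, arXiv:2207.12818.
\bibitem[H]{H} R.~Howe, \emph{Automorphic forms of low rank}, Lecture Notes in Math. 880, 1981.
\bibitem[IKK]{IKK} T.~Ibukiyama, H.~Katsurada and H.~Kojima, \emph{Period of the Ikeda--Miyawaki lift}, arXiv:2311.07848.
\bibitem[Ic]{Ic} A.~Ichino, \emph{Pullbacks of Saito--Kurokawa lifts}, Invent. Math. 162 (2005).
\bibitem[I]{I} T.~Ikeda, \emph{Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture}, Duke Math. J. 131 (2006).
\bibitem[IY]{IY} T.~Ikeda and S.~Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert--Siegel cusp forms}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[It]{Ito} N.~Ito, \emph{On branching laws of Speh representations}, arXiv:2110.14145.
\bibitem[JS]{JS} H.~Jacquet and J.~Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983).
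\bibitem[JL]{JL} D.~Jiang and B.~Liu, \emph{On Fourier coefficients of automorphic forms of $\GL(n)$}, Int. Math. Res. Not. (2013).
\bibitem[KKKO]{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).
\bibitem[KY]{KY} H.~H.~Kim and T.~Yamauchi, \emph{Non-vanishing of Miyawaki type lift}, arXiv:1807.06791.
\bibitem[KS]{KS} T.~Kobayashi and G.~Savin, \emph{Global uniqueness of small representations}, Math. Z. 281 (2015).
\bibitem[K]{K} S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).
\bibitem[LM]{LM} E.~Lapid and A.~M\'inguez, \emph{Conjectures and results about parabolic induction of representations of $\GL_n(F)$}, Invent. Math. 222 (2020).
\bibitem[Li]{Li} J.-S.~Li, \emph{Singular unitary representations of classical groups}, Invent. Math. 97 (1989).
\bibitem[M]{M} I.~Miyawaki, \emph{Numerical examples of Siegel cusp forms of degree 3 and their zeta-functions}, Mem. Fac. Sci. Kyushu Univ. 46 (1992).
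\bibitem[Mo]{Mo} C.~M{\oe}glin, \emph{Non nullit\'e de certains rel\`evements par s\'eries th\^eta}, J. Lie Theory 7 (1997).
\bibitem[MVW]{MVW} C.~M{\oe}glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, 1987.
\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.
\bibitem[Ra]{Ra} S.~Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984).
\bibitem[Ro]{Ro} B.~Roberts, \emph{Nonvanishing of global theta lifts from orthogonal groups}, J. Ramanujan Math. Soc. 14 (1999).
\bibitem[V]{V} D.~Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15, 1981.
\end{thebibliography}

\end{document}
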